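\documentclass[12pt]{article}
\usepackage{theorem}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
{\theorembodyfont{\rm}
\newtheorem{rem}[thm]{Remark}
}

\newcommand{\ra}{\rightarrow}
\newcommand{\Proj}{\mathrm{Proj}\,}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\oM}{\overline{M}}
\newcommand{\ocM}{\overline{\mathcal M}}
\newcommand{\pf}{\noindent{\em proof:} }

\title{Log canonical models of the moduli space
of genus two curves, by adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

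\begin{document}
\maketitle

\section{Introduction}

This note gives a short proof of Hassett's description
\cite[Theorem 4.10]{Has} of the log canonical models
$$\oM_2(\alpha)=\Proj\bigoplus_{n\ge 0}
\Gamma\bigl(\ocM_2,n(K_{\ocM_2}+\alpha\delta)\bigr),
\qquad \alpha\in\bQ\cap[0,1].$$
As $\alpha$ decreases, one finds first the moduli space of stable
curves, then, from $\alpha=9/11$ on, the invariant-theory quotient
$X$ of binary sextics, and finally a point at $\alpha=7/10$.
Theorem~\ref{thm:main} is the full statement, including the
assertions about singularities.

Two things have to be produced: a morphism $\oM_2\ra X$, and enough
ample divisors on $\oM_2$. Hassett obtains them by identifying $\oM_2$
with a weighted blow-up of $X$. This uses Igusa's work on Siegel
modular forms \cite{Ig2}, the extended Torelli map, and the ampleness
theorem of Cornalba and Harris \cite{CH}. Moon \cite{Mo} gave a second
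proof, in the course of finding the models for all effective divisors.
He passes through the isomorphism
$\oM_2\simeq\oM_{0,6}/\mathfrak{S}_6$ and applies Kapranov's morphism
to $(\bP^1)^6/\!/\SL_2$ \cite{Ka} and the theorem of Keel and McKernan
on the cone of curves of $\oM_{0,6}$ \cite{KeMc}. Hyeon and Lee
\cite{HL} have also realized $X$ as a quotient of tricanonical curves.

We use none of these results, and we construct no model of the moduli
space other than the two in the statement. The argument has three steps.
\begin{enumerate}
\item $X$ is obtained from $\oM_2-\Delta_1$ by adding a single point,
so the morphism $\oM_2\ra X$ exists by Zariski's Main Theorem.
\item A divisor class is determined by its degree on the space of
sextics and its degree on $\Delta_1$. For the canonical class and the
boundary, these can be read off from $\bP^6$ and from the Weierstrass
equation.
\item $K_{\ocM_2}+\delta_0$ is nef. Only curves inside $\Delta_0$ need
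to be tested, and there adjunction shows that the class comes from the
$j$-line.
\end{enumerate}
No positivity theorem for families of curves is assumed, nor is the
Grothendieck--Riemann--Roch computation of the canonical class.
Besides textbook birational geometry, we quote only the classical
invariant theory of sextics (\S\ref{subsect:inv}) and the local
structure of the boundary of the moduli stack (\S\ref{subsect:glue}).
The dictionary between curves and sextics, and the closing check of
singularities, follow \cite{Has}; the proofs are included. Other
debts are recorded in Remarks~\ref{rem:AL}, \ref{rem:nef} and
\ref{rem:numbers}.

\

The ground field $k$ is algebraically closed of characteristic zero,
and $\equiv$ means $\bQ$-linear equivalence. In section rings, $n$ runs
over the multiples of a sufficiently divisible integer.

The stack $\ocM_2$ of stable curves of genus two is smooth and proper
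of dimension three, and its boundary $\delta=\delta_0+\delta_1$ has
normal crossings \cite{DM}. Here $\delta_1$ (resp.\ $\delta_0$) is the
locus of curves with a separating (resp.\ nonseparating) node. The
coarse space $\oM_2$ is a normal $\bQ$-factorial variety, with reduced
boundary divisors $\Delta_0$ and $\Delta_1$. We identify $\bQ$-divisor
classes on $\oM_2$ with their pull-backs to the stack, and abbreviate
$K=K_{\ocM_2}$. Let $\Xi\subset\oM_2$ be the closure of the locus of
smooth {\em bielliptic} curves, i.e., double covers of elliptic
curves, and put
$$B_\alpha=\alpha\Delta_0+\frac{1+\alpha}{2}\Delta_1+\frac12\Xi.$$

\section{Geometry of sextics}
\subsection{Facts from invariant theory}\label{subsect:inv}

Let $\bP^6$ be the space of binary sextics $F(x,y)$ up to scalar, and
$X=\bP^6/\!/\SL_2$. We need two classical results.
\begin{enumerate}
\item The stable sextics are those with no root of multiplicity
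$\ge 3$, and the semistable ones are those with no root of multiplicity
$\ge 4$. The group $\PGL_2$ acts properly on the stable locus
$P\subset\bP^6$, with geometric quotient
$$q:P\ra U$$
an open subset of $X$ \cite[1.10, 2.5 and ch.\ 4 \S1]{GIT}.
\item The invariants of even degree form a polynomial ring
$k[A,B,C,D]$ with generators of degrees $2,4,6,10$, where $D$ is the
discriminant \cite{Cl}, \cite{Ig1}. Thus $X\simeq\bP(1,2,3,5)$.
\end{enumerate}
A strictly semistable sextic can be written $x^3G(x,y)$ with
$G(0,1)=1$. Under $(x,y)\mapsto(tx,t^{-1}y)$ it tends to $x^3y^3$ as
$t\ra 0$. Hence $X-U$ is a single point $p$.

The complement of $P$ in $\bP^6$ has codimension two, so
$\Pic(P)=\bZ$ and classes on $P$ have a degree. The rational class
group of $X$, and so of $U$, has rank one. Let $h$ be its ample
generator, scaled so that $q^*h$ has degree one.

\subsection{The contraction}

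For $F$ a stable sextic, let $C_F$ be the double cover $z^2=F(x,y)$ of
$\bP^1$, with involution $\iota:z\mapsto -z$. It is a connected nodal
curve of genus two, and its dualizing sheaf is the pull-back of
$\cO_{\bP^1}(1)$. So $C_F$ is stable and the double cover is its
canonical map. It follows that $C_F$ determines the $\GL_2$-orbit of
$F$, and that
\begin{equation}\label{eq:aut}
\Aut(C_F)/\langle\iota\rangle=
\text{the stabilizer of $[F]\in P$ in $\PGL_2$}.
\end{equation}

\begin{prop}\label{prop:beta}
The assignment $F\mapsto C_F$ induces an isomorphism
$U\simeq\oM_2-\Delta_1$. Its inverse extends to a morphism
$\beta:\oM_2\ra X$ with $\beta(\Delta_1)=p$.
\end{prop}
\pf The curves $C_F$ form a flat family over the cone of stable
sextics. Its classifying map is $\GL_2$-invariant, so it descends to
an injective morphism $U\ra\oM_2$. The image misses $\Delta_1$,
because a separating node is a base point of the canonical system, by
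the residue theorem.

Conversely, a stable curve $C$ with no separating node has a finite
map of degree two to $\bP^1$. If $C$ is smooth, take the canonical
map. If $C$ is irreducible and singular, it is obtained by gluing one
pair of points on a curve of genus one, or two pairs on $\bP^1$; take
the pencil of degree two containing these pairs. Otherwise $C$
consists of two copies of $\bP^1$ glued at $0,1,\infty$; take the
identity on each. So $C$ has an equation $z^2=F$. The form $F$ is a
sextic since the genus is two, and is stable since $C$ is nodal.
Thus $U\ra\oM_2-\Delta_1$ is a bijective morphism of normal varieties
in characteristic zero, hence an isomorphism.

Let $\Gamma\subset\oM_2\times X$ be the closure of the diagonal copy
of $U$. That copy is closed in $U\times X$ and in $\oM_2\times U$,
being the graph of a morphism in each case. Therefore
$$\Gamma-U\subset\Delta_1\times\{p\}.$$
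So the proper birational morphism $\Gamma\ra\oM_2$ is injective. It is
an isomorphism by Zariski's Main Theorem, and $\Gamma$ is the graph of
the required morphism. $\square$

\

Put $H=\beta^*h$. This class is nef and is trivial on $\Delta_1$.
Since $h$ generates the rational class group of $U=\oM_2-\Delta_1$,
{\em every $\bQ$-divisor class on $\oM_2$ is a combination of $H$ and
$\delta_1$}.

\begin{rem}[Bibliographic note]\label{rem:AL}
Avritzer and Lange \cite{AL} construct $\beta$, and its analogue for
hyperelliptic curves of any genus, by means of admissible covers and
marked rational curves. They extend their map over the semistable
point with Riemann's extension theorem. The last paragraph of our
proof is an algebraic form of that step.
\end{rem}

\section{Geometry of the stack}
\subsection{Ramification over the coarse space}

\begin{prop}\label{prop:ram}
We have $\Delta_0=\delta_0$, $\Delta_1=2\delta_1$, and
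$$K+\alpha\delta=K_{\oM_2}+B_\alpha.$$
The pull-backs of $K$ and $\delta_0$ to $P$ have degrees $-7$ and $10$.
\end{prop}
\pf The coarse space $Y$ of a smooth separated irreducible
Deligne--Mumford stack is \'etale-locally a quotient $W/G$. Here $W$ is
an \'etale chart of the stack, and $G$ is the automorphism group of the
point modulo the generic automorphism group. At a general point of a
prime divisor $Z\subset Y$, the group $G$ fixes the preimage of $Z$
pointwise and acts faithfully on its normal line. So $G$ is cyclic
there, and its order $e_Z$ is the ramification index. By the Hurwitz
formula, the canonical class of the stack is the pull-back of
$$K_Y+\sum_Z(1-1/e_Z)Z.$$
We apply this to $\ocM_2$ and to $\cU=[P/\PGL_2]$. By (\ref{eq:aut}),
the two stacks have the same indices over $U$.

Suppose a stable sextic is preserved by an element of $\PGL_2$ of order
$r\ge2$. In a suitable affine coordinate this is $x\mapsto\zeta x$. The
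roots other than $0$ and $\infty$ form $m$ free orbits, where
$1\le m\le 6/r$. Up to scaling $x$, they depend on $m-1$ parameters.
We therefore get a divisor in the threefold $U$ exactly when $r=2$ and
$m=3$, that is, for the smooth curves $z^2=f(x^2)$ with $f$ a cubic.

These are the bielliptic curves. Indeed, they cover $z^2=f(x)$.
Conversely, a bielliptic involution fixes no Weierstrass point, since
the stabilizer of such a point is cyclic and already contains $\iota$;
so it has three free orbits on the roots. At a general point of $\Xi$,
then, the cyclic group $G$ is nontrivial and has no element of order
$>2$. Hence $e_\Xi=2$, and $e_Z=1$ for all other divisors in $U$.

A general curve in $\Delta_1$ is a union of two nonisomorphic general
elliptic curves. Its automorphism group is $\{\pm1\}^2$, so
$e_{\Delta_1}=2$. This proves the first sentence.

The map $P\ra\cU$ is a $\PGL_2$-torsor, so it is smooth with trivial
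relative tangent bundle. Thus $K|_U=K_U+\frac12\Xi=K_{\cU}$ pulls back
to $K_P$, of degree $-7$. Likewise $\delta_0$ pulls back to the reduced
discriminant hypersurface, of degree $10$. $\square$

\subsection{Adjunction along the boundary}\label{subsect:glue}

The Weierstrass equation $y^2=x^3+ax+b$ presents $\ocM_{1,1}$ as the
weighted projective stack $\cP(4,6)$. The class $\ell$ of $\cO(1)$ is
that of the cotangent line at the marked point. The nodal cubic is the
reduced divisor $\infty=\{4a^3+27b^2=0\}$. Hence
\begin{equation}\label{eq:M11}
K_{\ocM_{1,1}}\equiv-10\ell,\qquad \infty\equiv12\ell.
\end{equation}
The universal curve is $\pi:\ocM_{1,2}\ra\ocM_{1,1}$. Its fibers are
integral with trivial dualizing sheaf, so $\omega_\pi\equiv\pi^*\ell$.

Gluing marked points gives finite surjective morphisms
$$g_1:\ocM_{1,1}\times\ocM_{1,1}\ra\delta_1,\qquad
g_0:\ocM_{1,2}\ra\delta_0.$$
We use their standard local description (\cite{Kn}, or
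\cite[XII \S10 and XIII \S3]{ACG}). The branches of $\delta$ at a curve
correspond to its nodes. \'Etale-locally, $g_i$ is the inclusion of the
branch corresponding to the glued node. Its normal bundle is the tensor
product of the tangent lines at the two glued points.

Let $\eta$ be the sum of the two pull-backs of $\ell$ to
$\ocM_{1,1}\times\ocM_{1,1}$. It is ample on the coarse space
$\bP^1\times\bP^1$.

\begin{prop}\label{prop:adj}
We have
$$g_1^*\delta_1\equiv-\eta,\qquad g_1^*\delta_0\equiv12\eta,\qquad
g_1^*K\equiv-9\eta,\qquad g_0^*(K+\delta_0)\equiv3\pi^*\ell.$$
\end{prop}
\pf The first formula is the description of the normal bundle. Since
$\delta$ has normal crossings, $g_1^*\delta_0$ is the reduced divisor
where one of the two factors is nodal; this gives the second.
Adjunction and (\ref{eq:M11}) yield $g_1^*(K+\delta_1)\equiv-10\eta$,
and the third follows.

For the last, consider the branch of $\delta_0$ parametrized by $g_0$.
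The other branches of $\delta_0$ meet it transversally, where the glued
curve has a second nonseparating node. This locus is the reduced fiber
$\pi^*\infty$. (The node that appears when the two marked points
collide remains separating after gluing.) By adjunction,
$$g_0^*(K+\delta_0)\equiv K_{\ocM_{1,2}}+\pi^*\infty
\equiv\omega_\pi+\pi^*(K_{\ocM_{1,1}}+\infty)
\equiv(1-10+12)\pi^*\ell.\quad\square$$

\section{Log canonical geometry}
\subsection{Divisor classes and ampleness}

The class $uH+v\delta_1$ has degree $u$ on $P$, and $g_1$ pulls it back
to $-v\eta$. So Propositions~\ref{prop:ram} and \ref{prop:adj} give
\begin{equation}\label{eq:classes}
K\equiv-7H+9\delta_1,\qquad \delta_0\equiv10H-12\delta_1,
\end{equation}
and consequently
\begin{equation}\label{eq:key}
K+\alpha\delta\equiv(10\alpha-7)H+(9-11\alpha)\delta_1.
\end{equation}

\begin{prop}\label{prop:ample}
The class $H-c\delta_1$ is ample on $\oM_2$ for every rational $c$ with
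$0<c<1$.
\end{prop}
\pf We first show that $H-\delta_1$ is nef. By (\ref{eq:classes}),
$$3(H-\delta_1)\equiv K+\delta_0\equiv\frac12H+\frac14\delta_0.$$
The right side is nonnegative on irreducible curves not contained in
$\Delta_0$, because $H$ is nef. The middle term is nonnegative on
curves contained in $\Delta_0$, because its pull-back under $g_0$ is
the nef class $3\pi^*\ell$.

Next, $g_1^*(-\delta_1)\equiv\eta$ shows that $-\delta_1$ is ample on
$\Delta_1$, the only positive-dimensional fiber of $\beta$. So
$-\delta_1$ is $\beta$-ample, and $H-\epsilon\delta_1$ is ample for
small $\epsilon>0$ \cite[\S1.5]{KM}. Taking $\epsilon<c$, we see that
$H-c\delta_1$ is a positive combination of this ample class and the nef
class $H-\delta_1$. $\square$

\begin{rem}[Bibliographic note]\label{rem:nef}
Testing nefness by restricting to the boundary is a familiar method;
see, for example, \cite{KeMc}, \cite{GKM} and \cite{Fe}. Here the
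choice of $K+\delta_0$ makes one restriction enough. In the usual
notation $H-\delta_1$ is the Hodge class $\lambda$, and
(\ref{eq:classes}) amounts to the well-known relations
$K\equiv13\lambda-2\delta$ and $10\lambda\equiv\delta_0+2\delta_1$.
\end{rem}

\subsection{The models of $\ocM_2$}

Following \cite[Definition 4.4]{Has}, call a projective pair $(V,B)$ a
{\em strict log canonical model} if it is log canonical, $K_V+B$ is
ample, and $V$ has canonical singularities off the support of $B$.
Two standard criteria will be used to check this.
\begin{enumerate}
\item[(a)] Let $f:W\ra V$ be a finite surjective morphism of normal
varieties with $K_W+B_W=f^*(K_V+B)$. Then $(V,B)$ is log canonical if
and only if $(W,B_W)$ is \cite[5.20]{KM}.
\item[(b)] (Reid--Tai; see \cite[\S1]{HaMu}.) Let $\mu_r$ act on
$\bA^d$ with weights $w_i$ prime to $r$. The quotient is canonical if,
for each $j=1,\ldots,r-1$, the least positive residues of the $jw_i$
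modulo $r$ have sum at least $r$.
\end{enumerate}

\begin{thm}[Hassett]\label{thm:main}
Let $\alpha\in\bQ\cap[0,1]$. The log canonical model $\oM_2(\alpha)$ of
$\ocM_2$ for $K+\alpha\delta$ coincides with that of $\oM_2$ for
$K_{\oM_2}+B_\alpha$, and is as follows.
\begin{enumerate}
\item If $9/11<\alpha\le1$ then $\oM_2(\alpha)\simeq\oM_2$.
\item If $7/10<\alpha\le9/11$ then
$\oM_2(\alpha)\simeq X\simeq\bP(1,2,3,5)$.
\item $\oM_2(7/10)$ is a point. If $\alpha<7/10$, no positive multiple
of $K+\alpha\delta$ is effective.
\end{enumerate}
The pairs $(\oM_2,B_\alpha)$ in the first case and
$(X,\beta_*B_\alpha)$ in the second are strict log canonical models.
\end{thm}
\pf A line bundle on the coarse space has the same sections as its
pull-back to the stack, so the two models agree by
Proposition~\ref{prop:ram}.

If $9/11<\alpha\le1$, then (\ref{eq:key}) is a positive multiple of
$H-c\delta_1$ with
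$$0<c=\frac{11\alpha-9}{10\alpha-7}\le\frac23.$$
It is ample by Proposition~\ref{prop:ample}, which gives the first case.

If $\alpha\le9/11$, the divisor $E=(9-11\alpha)\delta_1$ is effective
and $\beta$-exceptional. Since $X$ is normal, (\ref{eq:key}) gives
$$\bigoplus_n\Gamma\bigl(\oM_2,n(K+\alpha\delta)\bigr)\simeq
\bigoplus_n\Gamma\bigl(X,n(10\alpha-7)h\bigr).$$
As $h$ is ample, the second and third cases follow from the sign of
$10\alpha-7$. Pushing (\ref{eq:key}) forward also shows that
$K_X+\beta_*B_\alpha\equiv(10\alpha-7)h$, and hence that
\begin{equation}\label{eq:discrep}
K_{\oM_2}+B_\alpha=\beta^*(K_X+\beta_*B_\alpha)+E.
\end{equation}

We turn to the singularities. Under each local quotient map
$W\ra W/G$, the divisor $K_{\oM_2}+B_\alpha$ pulls back to
$K_W+\alpha\delta$. Here $W$ is smooth, $\delta$ has normal crossings,
and $\alpha\le1$. So $(\oM_2,B_\alpha)$ is log canonical by (a). When
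$\alpha\le9/11$, equation (\ref{eq:discrep}) and $E\ge0$ show that the
discrepancies of $(X,\beta_*B_\alpha)$ are at least those of
$(\oM_2,B_\alpha)$. That pair is therefore log canonical too.

In both cases the complement of the boundary is open in
$$M_2=\{D\ne0\}\subset\bP(1,2,3,5),$$
which is $\bA^3/\mu_5$ with weights $(1,2,3)$. The four sums in (b) are
$6,7,8,9$, so $M_2$ has canonical singularities. $\square$

\begin{rem}\label{rem:numbers}
Each critical value compares an anticanonical degree with the degree of
a discriminant. On $\bP^6$ these are $7$ and $10$. On $\cP(4,6)$ they
are $10$ and $12$, and the normal bundle of $\delta_1$ lowers each by
one, giving $9/11$. The second computation is the usual test against a
pencil of elliptic tails (cf.\ \cite{CH}). Alper, Fedorchuk and Smyth
\cite{AFS} predict critical values in all genera by related weight
computations.
\end{rem}

\end{document}
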